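\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{nt}[Theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\vp}{\varphi}
\newcommand{\hvp}{\hat{\varphi}}
\newcommand{\hps}{\hat{\psi}}
\newcommand{\hM}{\hat{M}}
\newcommand{\NHalf}{\nabla^{\frac{1}{2}}}

\begin{document}

\title[Matrix coefficients and the predual]{A short proof of the modular formulas for matrix coefficients of a locally compact quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caspers and Koelink used Duflo-Moore operators to describe the polar decomposition of the relative Tomita operator of the two Haar weights of a quantum group. From it they deduced how the modular group of a unimodular quantum group acts on matrix coefficients. We give a short proof of both results. It computes the adjoint of the Tomita operator on the predual, and needs neither an inversion formula nor square integrability of matrix coefficients.
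\end{abstract}

\maketitle

\section{Introduction}

For a compact quantum group, the positive matrices in the Schur orthogonality relations also govern the modular group of the Haar state. For locally compact quantum groups \cite{KusV}, \cite{KusVII}, their counterparts are the Duflo-Moore operators $D_U$ and $E_U$ of Desmedt's Plancherel theorem \cite{Des}. Under the hypotheses of that theorem, Caspers and Koelink \cite[Theorems 4.3 and 4.6]{CasKoe} showed that the Plancherel transforms turn the operator $S\colon\Gamma(x)\mapsto\Lambda(x^\ast)$ into $\int^\oplus D_U\otimes\overline{E_U^{-1}}\,d\mu(U)$ followed by the anti-linear flip. In the unimodular case they obtained from this the action of the modular group on matrix coefficients \cite[Theorem 4.8]{CasKoe}.

Their proof evaluates $S$ on integrals of matrix coefficients. This takes a criterion for square integrability, proved by approximation in the Tomita algebra, two inversion formulas, and a description of cores for direct integrals of tensor products \cite[Lemmas 3.6, 3.7, 3.9 and A.1]{CasKoe}. One then computes $S$, $S^\ast$ and $S^\ast S$, and a last approximation removes the domain conditions from the modular formula. We know of no other proof. Krajczok \cite[\S 3]{KraII} quotes the polar decomposition from \cite{CasKoe}, and records as a consequence the non-unimodular formulas stated in \cite[Remark 2.2.11]{Cas}. Other descriptions of the relative Tomita operator, in terms of the modular data of the quantum group, are in \cite[\S\S 4 and 7]{MNW} and \cite[\S 4]{KraII}. We do not use them.

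\vspace{0.3cm}

Here we work with $S^\ast$ and with the predual, where the Plancherel transforms are given by their definitions. A normal functional that is square integrable for both Haar weights is represented by two vectors, and $S^\ast$ sends one to the other by the definition of an adjoint. The operator predicted by the theorem does the same. These vectors form a core for the predicted operator because they include convolution products, and a core for $S^\ast$ because they are invariant under its modular group. So the two operators are equal. The modular formula then follows for all matrix coefficients at once. The modular element, the scaling group and Pontryagin duality play no part.

The general tools are classical: Connes' balanced weight, and the principle that a dense invariant subspace is a core. Identifying $S$ through a common core is also the strategy of \cite[\S 4]{KraII}, where the core is built by Gaussian smoothing. The simplification here comes from passing to $S^\ast$, for which a core is available without any construction.

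\vspace{0.3cm}

Section \ref{SectConv} fixes notation and recalls the dual weights. Section \ref{SectPlancherel} states Desmedt's theorem. Section \ref{SectModular} contains the proof, which consists of three lemmas leading to Theorems \ref{ThmPolar} and \ref{ThmModular}.

\section{Conventions and notation}\label{SectConv}

We use \cite{TakII} for weights and \cite{Dix}, \cite{Lan} for direct integrals. Inner products are linear on the left. The adjoint of an anti-linear operator $S$ is defined by $\langle h,Sk\rangle=\langle k,S^\ast h\rangle$. We write $\Dom(A)$ for the domain of $A$ and $A\cdot B$ for the closure of $AB$. The Hilbert-Schmidt class $B_2(H)$ is identified with $H\otimes\overline{H}$ by letting $v\otimes\overline{w}$ act as $h\mapsto\langle h,w\rangle v$. For a weight $\theta$ we put $\N_\theta=\{x\mid\theta(x^\ast x)<\infty\}$.

Let $(M,\Delta)$ be a locally compact quantum group with left Haar weight $\vp$, unitary antipode $R$ and right Haar weight $\psi=\vp\circ R$. It is unimodular if $\vp=\psi$. The GNS-maps are $\Lambda\colon\N_\vp\to H_\vp$ and $\Gamma\colon\N_\psi\to H_\psi$, and $W$ is the multiplicative unitary. Objects of the dual carry a hat, so that $\hps=\hvp\circ\hat{R}$. The predual $M_\ast$ is an algebra for $\alpha\ast\beta=(\alpha\otimes\beta)\circ\Delta$, and $\lambda(\alpha)=(\alpha\otimes\iota)(W)$ defines a homomorphism $M_\ast\to\hM$.

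Let $\I$, respectively $\I'$, be the space of $\alpha\in M_\ast$ for which there is a vector $\xi(\alpha)\in H_\vp$, respectively $\zeta(\alpha)\in H_\psi$, with
\begin{equation}\label{EqnVectors}
\alpha(x)=\langle\xi(\alpha),\Lambda(x^\ast)\rangle\quad(x\in\N_\vp^\ast),
\qquad
\alpha(x)=\langle\Gamma(x),\zeta(\alpha)\rangle\quad(x\in\N_\psi).
\end{equation}
We need the following properties of the dual weights.
\begin{enumerate}
\item[(L)] $\I$ is a dense left ideal of $M_\ast$. The weight $\hvp$ has a GNS-map $\hat{\Lambda}\colon\N_{\hvp}\to H_\vp$ with $\hat{\Lambda}(\lambda(\alpha))=\xi(\alpha)$ for $\alpha\in\I$, and $\lambda(\I)$ is a $\sigma$-strong$^\ast$--norm core for $\hat{\Lambda}$.
\item[(R)] $\I'$ is a dense right ideal of $M_\ast$. The weight $\hps$ has a GNS-map $\hat{\Lambda}'\colon\N_{\hps}\to H_\psi$ with $\hat{\Lambda}'(\lambda(\alpha)^\ast)=\zeta(\alpha)$ for $\alpha\in\I'$, and $\lambda(\I')^\ast$ is a $\sigma$-strong$^\ast$--norm core for $\hat{\Lambda}'$.
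\end{enumerate}
Statement (L) is the construction of $\hvp$, see \cite[\S 8]{KusV} and \cite[\S 1]{KusVII}. Statement (R) is its mirror image. Indeed, $\alpha\mapsto\alpha\circ R$ reverses products and $\lambda(\alpha\circ R)=\hat{R}(\lambda(\alpha))$. If $\Theta$ is the anti-unitary $\Lambda(x^\ast)\mapsto\Gamma(R(x))$, then \eqref{EqnVectors} gives $\I'=\I\circ R$ and $\zeta(\alpha)=\Theta\xi(\alpha\circ R)$. So one takes $\hat{\Lambda}'(y)=\Theta\hat{\Lambda}(\hat{R}(y^\ast))$.

\section{Plancherel theorems}\label{SectPlancherel}

The Duflo-Moore operators come from applying \cite[Theorem 3.4.5]{Des} to the two dual Haar weights. That theorem is reproduced in full in \cite[Theorem 3.1]{KraI}. We state the left and right versions together. All integrals are over the set ${\rm IC}(M)$ of classes of irreducible unitary corepresentations.

\begin{Theorem}[Desmedt]\label{ThmPlancherel}
Suppose that $\hM$ is of type I and that the universal dual C$^\ast$-algebra $\hM_u$ is separable. Then there are a standard measure $\mu$ on ${\rm IC}(M)$, a measurable field of representatives $U$ on Hilbert spaces $H_U$, and measurable fields $(D_U)_U$, $(E_U)_U$ of strictly positive self-adjoint operators, such that the following hold.
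\begin{enumerate}
\item There is an isomorphism $y\mapsto(y_U)_U$ from $\hM$ onto $\int^\oplus B(H_U)\,d\mu(U)$ with $\lambda(\alpha)_U=(\alpha\otimes\iota)(U)$.
\item An element $y\in\hM$ lies in $\N_{\hvp}$ if and only if $y\cdot D^{-1}:=(y_U\cdot D_U^{-1})_U$ exists and belongs to $K:=\int^\oplus B_2(H_U)\,d\mu(U)$. The same holds for $\N_{\hps}$ and $y\cdot E^{-1}$.
\item The formulas
\[
\Q_L\hat{\Lambda}(y)=y\cdot D^{-1},\qquad \Q_R\hat{\Lambda}'(y)=y\cdot E^{-1}
\]
define unitaries $\Q_L\colon H_\vp\to K$ and $\Q_R\colon H_\psi\to K$.
\end{enumerate}
\end{Theorem}

In other words, $D_U^{-2}$ and $E_U^{-2}$ are the densities of $\hvp$ and $\hps$ with respect to the trace $\int{\rm Tr}\,d\mu$.\footnote{Desmedt's statement is phrased on the C$^\ast$-algebra and includes $\Q_L\hat{J}\Q_L^{-1}X=X^\ast$, with $\hat{J}$ the modular conjugation of $\hvp$. The formula in (3) passes to $\N_{\hvp}$ by closure. Conversely, if $Y=y\cdot D^{-1}\in K$, then $Yz^\ast=y(z\cdot D^{-1})^\ast$ for $z\in\N_{\hvp}$. This says that $\Q_L^{-1}Y$ is a left bounded vector with operator $y$, so $y\in\N_{\hvp}$. The same applies to $\hps$.} By (L) and (R),
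\begin{equation}\label{EqnTransforms}
\Q_L\xi(\alpha)=\lambda(\alpha)\cdot D^{-1}\quad(\alpha\in\I),
\qquad
\Q_R\zeta(\alpha)=\lambda(\alpha)^\ast\cdot E^{-1}\quad(\alpha\in\I').
\end{equation}

\begin{Remark}
These are the transforms of \cite[Theorems 3.1 and 3.2]{CasKoe}. In the notation used there, $\zeta(\alpha)=\xi_R(\overline{\alpha})$ and $\lambda(\alpha^\ast)=\lambda(\alpha)^\ast$, so that $\Q_R\xi_R(\overline{\alpha^\ast})=\lambda(\alpha)\cdot E^{-1}$. We use only (1)--(3), so the reduced setting of \cite[Remark 3.3]{CasKoe} is covered as well.
\end{Remark}

\begin{nt}
From now on $(M,\Delta)$ is as in Theorem \ref{ThmPlancherel}. We let $\hM$ act on $H=\int^\oplus H_U\,d\mu(U)$ through (1), and write $D$ and $E$ for the direct integrals of $(D_U)_U$ and $(E_U)_U$. For $v,w\in H$ the matrix coefficient
\[
c(v,w)=\int(\iota\otimes\omega_{v_U,w_U})(U)\,d\mu(U)
\]
is a $\sigma$-weak integral. That is, it is the element of $M$ determined by
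\begin{equation}\label{EqnCoefficient}
\alpha(c(v,w))=\langle\lambda(\alpha)v,w\rangle,\qquad\alpha\in M_\ast.
\end{equation}

The algebra $\hM$ acts normally on $K$ by left and right multiplication. The anti-linear flip of $K$ is $\Sigma X=X^\ast$. Consider the strictly positive self-adjoint operator
\[
A=\int^\oplus D_U\otimes\overline{E_U^{-1}}\,d\mu(U)
\]
on $K$. Let $p_n,q_n\in\hM$ be the spectral projections of $D$ and $E$ for $[1/n,n]$, and put $P_nX=p_nXq_n$. The projections $P_n$ increase to $1$. As functional calculus is carried out fibrewise \cite[Theorem 1.10]{Lan}, they commute with $A$, and
\begin{equation}\label{EqnA}
AP_nX=(Dp_n)X(E^{-1}q_n),\qquad A^{it}X=D^{it}XE^{-it},\qquad X\in K.
\end{equation}
In particular $AP_n$ is bounded, and $\bigcup_nP_nK$ is a core for $A$.
\end{nt}

\section{Modular properties of matrix coefficients}\label{SectModular}

We begin with facts valid for any two normal semi-finite faithful weights \cite[Section VIII.3]{TakII}. The map
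\[
\Gamma(x)\mapsto\Lambda(x^\ast),\qquad x\in\N_\psi\cap\N_\vp^\ast,
\]
is densely defined and closable. Its closure $S$ is injective with dense range. Let $S=J\NHalf$ be the polar decomposition, and put $B=|S^\ast|=J\NHalf J^{-1}$. The modular group of the balanced weight $\theta=\vp\oplus\psi$ on $M\otimes M_2(\mathbb{C})$ satisfies $\sigma^\theta_t(x\otimes e_{12})=\rho_t(x)\otimes e_{12}$, where
\[
\rho_t(x)=\sigma_t^\vp(x)u_t=u_t\sigma_t^\psi(x)
\]
and $u_t$ is the Connes cocycle of $\vp$ with respect to $\psi$. The maps $\rho_t$ preserve $\N_\psi$ and $\N_\vp^\ast$, and on these respective spaces
\begin{equation}\label{EqnRho}
\Gamma(\rho_t(x))=\nabla^{it}\Gamma(x),\qquad
\Lambda(\rho_t(x)^\ast)=B^{-2it}\Lambda(x^\ast).
\end{equation}
These are the two off-diagonal entries of $\Lambda_\theta\circ\sigma_t^\theta=\nabla_\theta^{it}\Lambda_\theta$, since $\nabla_\theta=S_\theta^\ast S_\theta=(S_\theta S_\theta^\ast)^{-1}$. Inserting \eqref{EqnRho} in \eqref{EqnVectors} shows that $\I$ and $\I'$ are invariant under $\alpha\mapsto\alpha\circ\rho_t$, and that
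\begin{equation}\label{EqnInvariance}
\xi(\alpha\circ\rho_t)=B^{2it}\xi(\alpha),\qquad\alpha\in\I.
\end{equation}

\vspace{0.3cm}

We compare $S^\ast$ with the closed, densely defined, anti-linear operator
\[
T=\Q_R^{-1}A\Sigma\Q_L
\]
on the subspace $\xi(\cJ)$, where $\cJ=\I\cap\I'$.

\begin{Lemma}\label{LemAgree}
For $\alpha\in\cJ$ we have $\xi(\alpha)\in\Dom(S^\ast)\cap\Dom(T)$ and
\[
S^\ast\xi(\alpha)=\zeta(\alpha)=T\xi(\alpha).
\]
\end{Lemma}

\begin{proof}
For $x\in\N_\psi\cap\N_\vp^\ast$, \eqref{EqnVectors} reads
\[
\langle\xi(\alpha),S\Gamma(x)\rangle=\alpha(x)=\langle\Gamma(x),\zeta(\alpha)\rangle,
\]
which is the claim for $S^\ast$. Next put $y=\lambda(\alpha)$ and $X=\Sigma\Q_L\xi(\alpha)=(y\cdot D^{-1})^\ast$. Then $(Dp_n)X=p_ny^\ast$, so by \eqref{EqnA} and \eqref{EqnTransforms},
\[
AP_nX=p_ny^\ast(E^{-1}q_n)=P_n\Q_R\zeta(\alpha).
\]
Let $n\to\infty$. As $A$ is closed, $X\in\Dom(A)$ and $AX=\Q_R\zeta(\alpha)$.
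\end{proof}

\begin{Lemma}\label{LemCoreT}
The space $\xi(\cJ)$ is a core for $T$. In particular it is dense in $H_\vp$.
\end{Lemma}

\begin{proof}
Let $G\subseteq K\oplus K$ be the closure of the subspace of pairs $(\Sigma\Q_L\xi(\gamma),\Q_R\zeta(\gamma))$, $\gamma\in\cJ$. By Lemma \ref{LemAgree} it lies in the graph of $A$. We must show that it is the whole graph.

Take $\alpha\in\I'$ and $\beta\in\I$. Since $\I'$ is a right ideal and $\I$ is a left ideal, $\alpha\ast\beta\in\cJ$. With $a=\lambda(\alpha)^\ast$ and $b=\lambda(\beta)$ we have $\lambda(\alpha\ast\beta)=a^\ast b$, so \eqref{EqnTransforms} gives
\begin{equation}\label{EqnPair}
\bigl((b\cdot D^{-1})^\ast a,\ b^\ast(a\cdot E^{-1})\bigr)\in G.
\end{equation}
For fixed $a$, this pair converges in norm when $b$ converges $\sigma$-strongly$^\ast$ and $b\cdot D^{-1}$ converges in norm. For fixed $b$, the same is true of $a$ and $a\cdot E^{-1}$. Using first the core in (L) and then the core in (R), we obtain \eqref{EqnPair} for all $b\in\N_{\hvp}$ and $a\in\N_{\hps}$.

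Let $r,s\in\hM\cap K$. By Theorem \ref{ThmPlancherel}(2) we may take $b=r(Dp_n)$ and $a=sq_n$. The first entry of \eqref{EqnPair} is then $P_n(r^\ast s)$. The products $r^\ast s$ are total in $K$, because $\hM\cap K$ is norm dense in $K$ and $\sigma$-weakly dense in $\hM$. Since $AP_n$ is bounded, $G$ contains the graph of $A$ over $P_nK$. The union of these spaces is a core for $A$.
\end{proof}

\begin{Lemma}\label{LemCoreS}
The space $\xi(\cJ)$ is a core for $S^\ast$.
\end{Lemma}

\begin{proof}
It lies in $\Dom(S^\ast)=\Dom(B)$ by Lemma \ref{LemAgree}, and it is invariant under all $B^{it}$ by \eqref{EqnInvariance}. So the closure $L$ of $(1+B)\xi(\cJ)$ is invariant under all $B^{it}$, and hence under $(1+B)^{-1}$. Therefore $L$ contains $\xi(\cJ)$, and $L=H_\vp$ by Lemma \ref{LemCoreT}. This proves the lemma, as $h\mapsto\|(1+B)h\|$ is equivalent to the graph norm of $S^\ast$.
\end{proof}

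The two theorems of Caspers and Koelink now follow.

\begin{Theorem}\label{ThmPolar}
We have $\Q_LS\Q_R^{-1}=\Sigma A$, with equality of domains. The polar decomposition $S=J\NHalf$ is therefore given by
\[
\Q_LJ\Q_R^{-1}=\Sigma,\qquad
\Q_R\NHalf\Q_R^{-1}=\int^\oplus D_U\otimes\overline{E_U^{-1}}\,d\mu(U).
\]
\end{Theorem}

\begin{proof}
By the three lemmas, the closed operators $S^\ast$ and $T$ agree on a common core. So $S=T^\ast=\Q_L^{-1}\Sigma A\Q_R$. The rest is uniqueness of the polar decomposition.
\end{proof}

\begin{Theorem}\label{ThmModular}
For all $v,w\in H$ and $t\in\mathbb{R}$,
\begin{equation}\label{EqnMain}
\rho_t(c(v,w))=c(D^{2it}v,E^{2it}w).
\end{equation}
In particular, if $(M,\Delta)$ is unimodular, the modular group of its Haar weight satisfies
\[
\sigma_t\left(\int(\iota\otimes\omega_{v_U,w_U})(U)\,d\mu(U)\right)
=\int(\iota\otimes\omega_{D_U^{2it}v_U,E_U^{2it}w_U})(U)\,d\mu(U).
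\]
\end{Theorem}

\begin{proof}
By Theorem \ref{ThmPolar}, $\Q_LB\Q_L^{-1}=\Sigma A\Sigma$. Since $\Sigma$ is anti-linear, $\Q_LB^{2it}\Q_L^{-1}=\Sigma A^{-2it}\Sigma$, which by \eqref{EqnA} is the map $Y\mapsto E^{-2it}YD^{2it}$. Applying $\Q_L$ to \eqref{EqnInvariance} thus gives
\[
\lambda(\alpha\circ\rho_t)\cdot D^{-1}=E^{-2it}\,(\lambda(\alpha)\cdot D^{-1})\,D^{2it},\qquad\alpha\in\I.
\]
Multiply on the right by $Dp_n$ and let $n\to\infty$ to get $\lambda(\alpha\circ\rho_t)=E^{-2it}\lambda(\alpha)D^{2it}$. By \eqref{EqnCoefficient}, every $\alpha\in\I$ then takes the same value on the two sides of \eqref{EqnMain}, and $\I$ is dense in $M_\ast$. Finally, if $\vp=\psi$, then $u_t=1$ and $\rho_t=\sigma_t$.
\end{proof}

\begin{Remark}
In general $u_t^\ast=\nu^{it^2/2}\delta^{it}$, with $\nu$ the scaling constant and $\delta$ the modular element. So \eqref{EqnMain} also contains the formulas for $\sigma^\vp_t$ and $\sigma^\psi_t$ in \cite[Remark 2.2.11]{Cas} and \cite[\S 3]{KraII}.
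\end{Remark}

In \cite[Propositions 4.4 and 4.5]{CasKoe} the operators $J$ and $\NHalf$ are also written out on matrix coefficients. We did not need this form of Theorem \ref{ThmPolar}, but we derive it for completeness. For $v,w\in H$ we write $v\otimes\overline{w}$ for the field $(v_U\otimes\overline{w_U})_U$.

\begin{Corollary}\label{CorCoefficients}
Let $v\in H$ and $w\in\Dom(E)$ satisfy $v\otimes\overline{Ew}\in K$. Then $c(v,w)\in\N_\psi$, and the following hold.
\begin{enumerate}
\item If $v\in\Dom(D^{-1})$, then $J\Gamma(c(v,w))=\Lambda(c(D^{-1}v,Ew)^\ast)$.
\item If $v\in\Dom(D)$, $w\in\Dom(E^{-1})$ and $Dv\otimes\overline{w}\in K$, then
\[
\NHalf\Gamma(c(v,w))=\Gamma(c(Dv,E^{-1}w)).
\]
\end{enumerate}
The vectors $\Gamma(c(v,w))$ to which both parts apply span a core for $S$.
\end{Corollary}

\begin{proof}
The graph of $\Gamma$ is closed in $M\times H_\psi$ for the product of the $\sigma$-weak and weak topologies. By \eqref{EqnVectors}, the continuous functionals vanishing on it are exactly the maps $(x,h)\mapsto\alpha(x)-\langle h,\zeta(\alpha)\rangle$ with $\alpha\in\I'$. For such $\alpha$,
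\[
\langle v\otimes\overline{Ew},\Q_R\zeta(\alpha)\rangle
=\langle v,\lambda(\alpha)^\ast w\rangle=\alpha(c(v,w)).
\]
By the Hahn-Banach theorem, $c(v,w)\in\N_\psi$ and $\Q_R\Gamma(c(v,w))=v\otimes\overline{Ew}$. Likewise, if $v'\in\Dom(D)$, $w'\in H$ and $w'\otimes\overline{Dv'}\in K$, then $\langle\Q_L\xi(\alpha),w'\otimes\overline{Dv'}\rangle=\alpha(c(v',w'))$ for $\alpha\in\I$. Hence $c(v',w')^\ast\in\N_\vp$ and $\Q_L\Lambda(c(v',w')^\ast)=w'\otimes\overline{Dv'}$.

By Theorem \ref{ThmPolar}, (1) and (2) now reduce to
\[
\Sigma(v\otimes\overline{Ew})=Ew\otimes\overline{v},\qquad
A(v\otimes\overline{Ew})=Dv\otimes\overline{w}.
\]
Essentially bounded fields $v\in p_nH$ and $w\in q_nH$ meet all the conditions, and the corresponding $v\otimes\overline{Ew}$ are total in $P_nK$. This gives the last assertion.
\end{proof}

\begin{Remark}
The proof of \cite[Theorem 4.3]{CasKoe} determines $S^\ast$ by testing against matrix coefficients only. It thus uses implicitly that these span a core for $S$. Lemma \ref{LemAgree} tests against all of $\Gamma(\N_\psi\cap\N_\vp^\ast)$, and the core property comes out as a consequence, in Corollary \ref{CorCoefficients}.
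\end{Remark}

\end{document}
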